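\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\Strong}{Strong}
\DeclareMathOperator{\Semi}{Semi}
\DeclareMathOperator{\Weak}{Weak}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Powers of positive $(2,2)$-forms}
\author{Claude}
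\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
B\l ocki et Pli\'s ont montr\'e que le carr\'e d'une $(2,2)$-forme faiblement positive est faiblement positif. On obtient la positivit\'e de toutes les puissances, en toute dimension, pour deux familles de formes, dont chacune contient toutes les $(2,2)$-formes faiblement positives en dimension $4$. Le cas g\'en\'eral reste ouvert.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
B\l ocki and Pli\'s showed that the square of a weakly positive $(2,2)$-form is weakly positive. We prove the same for all powers, in every dimension, for two families of forms. The first is a convex cone containing the semipositive forms, the second Chern forms of Griffiths semipositive bundles, and all weakly positive forms in four variables. The second consists of the weakly positive forms that are semipositive on some hyperplane. The case of an arbitrary form remains open.
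\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$. A real $(p,p)$-form on $V$ can be positive in three senses, and each defines a closed convex cone (cf.\ \cite{HK} and \cite[Ch.~III]{Demailly}).
\begin{enumerate}
\item The cone $\Strong^p(V)$ of \emph{strongly positive} forms is generated by the forms $il_1\wedge\bar l_1\wedge\dots\wedge il_p\wedge\bar l_p$ with $l_j\in V^*$.
\item The cone $\Semi^p(V)$ of \emph{semipositive} forms is generated by the forms $i^{p^2}\eta\wedge\bar\eta$ with $\eta\in\bigwedge^pV^*$.
\item The cone $\Weak^p(V)$ of \emph{weakly positive} forms consists of the forms whose restriction to every $p$-dimensional complex subspace is nonnegative.
\end{enumerate}
One has
\[\Strong^p(V)\subset\Semi^p(V)\subset\Weak^p(V),\]
and both inclusions are strict for $2\le p\le n-2$. The first two notions are stable under exterior products. The third is not: two weakly positive $(2,2)$-forms on $\CC^4$ can have a negative product. This is how Debarre, Ein, Lazarsfeld and Voisin obtain nef classes with negative intersection on an abelian fourfold \cite{DELV}.

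For the product of a form with itself, B\l ocki and Pli\'s \cite{BP} prove that $\alpha^2$ is weakly positive for every $\alpha\in\Weak^2(V)$, and that this fails for forms of higher degree. Their work leaves the following question open.

\begin{question}\label{question}
If $\alpha$ is a weakly positive $(2,2)$-form, is $\alpha^k$ weakly positive for every $k\ge3$?
\end{question}

We do not answer Question \ref{question} in full, not even for $k=3$. We answer it affirmatively, for all $k$ and $n$, for two families of forms. Each of the two results contains the theorem of \cite{BP}.

We call a $(2,2)$-form \emph{Lorentzian} if it can be written as
\[\theta_0^2-\theta_1^2-\dots-\theta_r^2,\]
where the $\theta_j$ are real $(1,1)$-forms and $\theta_0+\sum_{j\ge1}s_j\theta_j$ is semipositive for every $s$ in the unit ball of $\RR^r$. Let $\Dec(V)$ be the closed convex cone generated by $\Semi^2(V)$ and the Lorentzian forms. Our first result is the following (Theorem \ref{thm_dec} and Corollary \ref{corol_four}).

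\begin{thm}\label{intro1}
If $\alpha\in\Dec(V)$, then $\alpha^k$ is weakly positive for every $k\ge1$. In particular, this holds for every form
\[\alpha=\sigma+\pi_1^*\alpha_1+\dots+\pi_N^*\alpha_N,\]
where $\sigma\in\Semi^2(V)$, the maps $\pi_j:V\to\CC^4$ are linear, and $\alpha_j\in\Weak^2(\CC^4)$.
\end{thm}

This cannot be checked term by term, since the expansion of $\alpha^k$ may contain negative terms (Remark \ref{rem_negative}). Our second result requires no decomposition of $\alpha$ (Theorem \ref{thm_hyperplane}).

\begin{thm}\label{intro2}
Let $\alpha\in\Weak^2(V)$. If the restriction of $\alpha$ to some hyperplane of $V$ is semipositive, then $\alpha^k$ is weakly positive for every $k\ge1$.
\end{thm}

Question \ref{question} is related to several problems in geometry. Griffiths \cite{Griffiths} asked whether nonnegative combinations of the Schur forms of a Griffiths positive bundle are positive, and proved this for $c_2$ in rank two. Wan \cite{Wan} proved weak positivity for $c_3$, while Du \cite{Du} showed that the top Chern form can be negative in every rank at least $9$. Theorem \ref{intro1} gives weak positivity of all the monomials $c_1^a\wedge c_2^b$ in every rank (Corollary \ref{corol_chern}). It also gives a cone of classes on abelian varieties all of whose powers are nef (Corollary \ref{corol_nef}). Finally, both theorems determine the sign of the Gauss--Bonnet integrand of the corresponding curvature tensors (Corollary \ref{corol_euler}).

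Let us describe the proofs. Both begin by writing $e^\sigma$, for $\sigma$ semipositive, as a Gaussian average of the forms $e^{\eta+\bar\eta}$ with $\eta\in\bigwedge^2V^*$. For Theorem \ref{intro1}, it then remains to
\begin{enumerate}
\item choose a real structure on the space of complex $2$-forms for which the Pfaffian is a hyperbolic polynomial and $\eta+\bar\eta$ is imaginary (Lemma \ref{lemma_pf}),
\item show that the flow generated by a sum of Lorentzian forms, viewed as a differential operator, preserves hyperbolicity (Proposition \ref{prop_flow}).
\end{enumerate}
The idea of controlling such exponentials through their zeros comes from the Lee--Yang theory of Heilmann--Lieb \cite{HL} and Lieb--Sokal \cite{LS}. For Theorem \ref{intro2}, we integrate first over the $2$-forms on the hyperplane that have a given kernel. On each of these linear spaces, Bombieri's inequality \cite{BBEM} compensates for the failure of $\alpha$ to be semipositive.

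\section{The cone $\Dec(V)$}

\subsection{Forms and Hermitian forms}

A real $(1,1)$-form $\theta=i\sum\theta_{ab}\,l_a\wedge\bar l_b$ defines the Hermitian form $\theta[v]=\sum\theta_{ab}\,l_a(v)\overline{l_b(v)}$ on $V$. A real $(2,2)$-form can be written as $\alpha=\sum\varepsilon_j\eta_j\wedge\bar\eta_j$ with $\varepsilon_j\in\RR$ and $\eta_j\in\bigwedge^2V^*$. It defines the Hermitian form
\[H_\alpha(\xi)=\sum\varepsilon_j|\eta_j(\xi)|^2\]
on $\bigwedge^2V$, and $\alpha\mapsto H_\alpha$ is a linear bijection. The form $\alpha$ is semipositive if and only if $H_\alpha\ge0$. It is weakly positive if and only if $H_\alpha(u\wedge v)\ge0$ for all $u,v\in V$.

\begin{nota}
Forms of even degree commute, and we put $e^\Phi=\sum_k\Phi^k/k!$. Once a positive volume form on $V$ is fixed, $\int\Phi$ denotes the coefficient of the component of $\Phi$ of top degree. We write $\EE$ for the expectation with respect to the standard Gaussian measure $\pi^{-N}e^{-|z|^2}dz$ on $\CC^N$.
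\end{nota}

The monomials $z^a$ are orthogonal for this measure, and $\EE|z^a|^2=a!$. Hence, if $\sigma=\sum_{s=1}^N\eta_s\wedge\bar\eta_s$ and $\eta(z)=\sum_sz_s\eta_s$, we have
\begin{equation}\label{gauss}
\frac{\sigma^k}{k!}=\EE\left(\frac{\eta(z)^k}{k!}\wedge\frac{\overline{\eta(z)}^{\,k}}{k!}\right),
\qquad e^\sigma=\EE\,e^{\eta(z)+\overline{\eta(z)}}.
\end{equation}

\subsection{Lorentzian forms}

\begin{definition}
A real $(2,2)$-form is \emph{Lorentzian} if it equals $\theta_0^2-\sum_{j=1}^r\theta_j^2$ for some $r\ge0$ and some real $(1,1)$-forms $\theta_j$ satisfying
\[\theta_0[v]\ge\Big(\sum_{j=1}^r\theta_j[v]^2\Big)^{1/2}\qquad\text{for all }v\in V.\]
\end{definition}

This is equivalent to the condition in the introduction. Semipositive forms and Lorentzian forms are both stable under pull-back by linear maps. For every linear map $\pi:V'\to V$, we thus have
\begin{equation}\label{pullback}
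\pi^*\Dec(V)\subset\Dec(V').
\end{equation}

\begin{ex}\label{ex_chern}
Let $(\Theta_{ab})$ be $\frac{i}{2\pi}$ times the curvature matrix of a Griffiths semipositive Hermitian bundle, at a point and in a unitary frame. The second Chern form is
\[c_2=\sum_{a<b}(\Theta_{aa}\wedge\Theta_{bb}-\Theta_{ab}\wedge\Theta_{ba}).\]
Fix $a<b$ and write $\Theta_{aa}=\theta_0+\theta_3$, $\Theta_{bb}=\theta_0-\theta_3$ and $\Theta_{ab}=\theta_1+i\theta_2$ with $\theta_j$ real. The corresponding summand is $\theta_0^2-\theta_1^2-\theta_2^2-\theta_3^2$. It is Lorentzian, because the matrix
\[\begin{pmatrix}\theta_0[v]+\theta_3[v]&\theta_1[v]+i\theta_2[v]\\ \theta_1[v]-i\theta_2[v]&\theta_0[v]-\theta_3[v]\end{pmatrix}\]
is semipositive for every $v$. Thus $c_2\in\Dec(V)$.
\end{ex}

\begin{ex}\label{ex_spin}
Let $V=\mathbb H^2\simeq\CC^4$, and let $\omega$ be the $(1,1)$-form of its standard metric. Consider the five quaternionic matrices
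\[\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}\quad(q=1,\mathbf i,\mathbf j,\mathbf k),\]
denoted by $\gamma_1,\dots,\gamma_5$. They are anticommuting Hermitian involutions, so that $\sum s_j\gamma_j$ has operator norm $|s|$ for $s\in\RR^5$. If $\theta_j[v]=\langle\gamma_jv,v\rangle$, the form
\[\lambda_0=\omega^2-\theta_1^2-\dots-\theta_5^2\]
is therefore Lorentzian. The Hermitian form $H_{\lambda_0}$ is given by the operator $2(1-\Gamma)$, where $\Gamma=\sum_j\bigwedge^2\gamma_j$.

The compact group $\Sp(2)$ acts orthogonally by conjugation on the real span of the $\gamma_j$, so it commutes with $\Gamma$. In a suitable unitary basis of $V$, and with $e_{ab}=e_a\wedge e_b$, it fixes the first of the six bivectors
\[\frac{e_{12}+e_{34}}{\sqrt2},\ \frac{i(e_{12}-e_{34})}{\sqrt2},\ \frac{e_{13}-e_{24}}{\sqrt2},\ \frac{i(e_{13}+e_{24})}{\sqrt2},\ \frac{e_{14}+e_{23}}{\sqrt2},\ \frac{i(e_{14}-e_{23})}{\sqrt2}\]
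and acts irreducibly on the span of the other five. Each $\gamma_j$ belongs to $\Sp(2)$ and has eigenvalues $1,1,-1,-1$. Hence $\Gamma$ acts by $5$ on the first bivector and has trace $-10$, so it acts by $-3$ on the others. In the coordinates $z_0,\dots,z_5$ given by these six bivectors, we obtain
\begin{equation}\label{normal}
H_{\lambda_0}=8\Big(-|z_0|^2+\sum_{j=1}^5|z_j|^2\Big),\qquad
\xi\wedge\xi=\Big(\sum_{j=0}^5z_j^2\Big)\,e_1\wedge e_2\wedge e_3\wedge e_4 .
\end{equation}
\end{ex}

\begin{rem}\label{rem_negative}
With $\eta=e_1^*\wedge e_2^*+e_3^*\wedge e_4^*$, formula (\ref{normal}) gives $\lambda_0\wedge\eta\wedge\bar\eta<0$. The product of two different elements of $\Dec(V)$ can thus be negative.
\end{rem}

\subsection{The case of dimension four}

We now show that Example \ref{ex_spin} is the only source of non-semipositive forms in dimension $4$.

\begin{prop}\label{prop_four}
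If $\dim V=4$, then $\Weak^2(V)\subset\Dec(V)$.
\end{prop}

\begin{proof}
Identify $V$ with $\mathbb H^2$, and let $Q=\sum z_j^2$ be the quadratic form in (\ref{normal}). Its zeros are the decomposable bivectors. Let $\alpha\in\Weak^2(V)$ and $H=H_\alpha$. As $\Dec(V)$ is closed, we may add a small positive multiple of $\omega^2$ and assume that $H>0$ on the nonzero zeros of $Q$. We may also assume that $\alpha$ is not semipositive.

On the set $\{|Q|=1\}$, the function $H$ then tends to $+\infty$ at infinity. It attains a negative minimum $-c$ at a point $\xi_0$, which we choose with $Q(\xi_0)=1$. Let $Z$ be the $Q$-orthogonal complement of $\xi_0$. For $\zeta\in Z$ and $t\in\CC$, we have $|Q(\xi_0+t\zeta)|=1+O(|t|^2)$. By minimality, $Z$ is also $H$-orthogonal to $\xi_0$. Since $\zeta+i\sqrt{Q(\zeta)}\,\xi_0$ is a zero of $Q$, we get
\[H(\zeta)>c\,|Q(\zeta)|\qquad\text{for }\zeta\in Z\setminus\{0\}.\]
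In particular, $H$ is positive definite on $Z$. By Takagi's factorization of complex symmetric matrices, there are coordinates $y_0,\dots,y_5$ on $\bigwedge^2V$ in which
\[Q=\sum_{j=0}^5y_j^2,\qquad H=-c|y_0|^2+\sum_{j=1}^5h_j|y_j|^2,\]
and the inequality above gives $h_j>c$.

After changing the sign of $y_0$ if necessary, the passage from the $z_j$ to the $y_j$ is an element of $\SO(Q)$. It is therefore of the form $\bigwedge^2g$ with $g\in\SL(V)$. By (\ref{normal}), the form $\alpha-\frac c8g^*\lambda_0$ is semipositive, and $\frac c8g^*\lambda_0$ is Lorentzian.
\end{proof}

\section{Hyperbolic polynomials}

\subsection{Hyperbolicity cones}

Let $E$ be a finite-dimensional real vector space and let $e\in E$. A real homogeneous polynomial $P$ on $E$ is \emph{hyperbolic} with respect to $e$ if $P(e)\ne0$ and the polynomial $s\mapsto P(Y+se)$ has only real roots for every $Y\in E$. It is \emph{strictly hyperbolic} if, moreover, these roots are simple for $Y\notin\RR e$. We denote by $\Lambda(P)$ the connected component of $\{P\neq0\}$ containing $e$.

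Hyperbolicity is a closed condition among the polynomials of a given degree that do not vanish at $e$. We will use the following two theorems.

\begin{thm}[G\aa rding \cite{Garding}]\label{thm_garding}
Let $P$ be hyperbolic with respect to $e$. Then $\Lambda(P)$ is an open convex cone, and $P$ is hyperbolic with respect to each of its elements. If $\deg P\ge2$, the derivative $\partial_eP$ is hyperbolic with respect to $e$, and $\Lambda(\partial_eP)\supset\Lambda(P)$.
\end{thm}

In particular, $P$ has no zero on $E+i\Lambda(P)$.

\begin{thm}[Nuij \cite{Nuij}]\label{thm_nuij}
The polynomials of a given degree that are strictly hyperbolic with respect to $e$ form an open set. Every polynomial of this degree that is hyperbolic with respect to $e$ lies in its closure.
\end{thm}

\begin{lemma}\label{lemma_hessian}
Let $q$ be hyperbolic of degree $m\ge2$ with respect to $e$. Let $a,b_1,\dots,b_r\in E$, and assume that $a+\sum s_jb_j\in\Lambda(q)$ whenever $|s|\le1$. Then
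\[\frac1{q(e)}\Big(\partial_a^2q-\sum_{j=1}^r\partial_{b_j}^2q\Big)(e)\ge0.\]
\end{lemma}

\begin{proof}
Put $B(u,v)=\partial_u\partial_vq(e)/q(e)$. The quadratic form $B(u,u)$ is proportional to $\partial_e^{m-2}q$, and $B(e,e)=m(m-1)>0$. By Theorem \ref{thm_garding}, it is hyperbolic with a cone containing $\Lambda(q)$. Therefore $B(a,u)>0$ for $u\in\Lambda(q)$, and
\[B(a,a)B(b,b)\le B(a,b)^2\qquad\text{for every }b\in E.\]
Applying the first inequality to the vectors $u=a+\sum s_jb_j$ gives $\sum_jB(a,b_j)^2\le B(a,a)^2$. The second then gives $\sum_jB(b_j,b_j)\le B(a,a)$.
\end{proof}

\subsection{A flow preserving hyperbolicity}

The proof of the next proposition follows the familiar argument for the heat equation in one variable: a multiple root cannot be reached from polynomials with real roots. In several variables, we apply it to the localization of a hyperbolic polynomial at a point, in the sense of \cite{ABG}.

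\begin{prop}\label{prop_flow}
Let $P$ be hyperbolic of degree $n$ with respect to $e$. Let $L$ be a finite sum of operators $\partial_a^2-\sum_j\partial_{b_j}^2$, each satisfying $a+\sum s_jb_j\in\overline{\Lambda(P)}$ for $|s|\le1$. Then the polynomial
\[(x,Y)\longmapsto(e^{-x^2L}P)(Y)\]
on $\RR\times E$ is hyperbolic with respect to $(0,e)$.
\end{prop}

\begin{proof}
This polynomial is homogeneous of degree $n$ and takes the value $P(e)$ at $(0,e)$. The conclusion is thus preserved under limits. Replacing each $a$ by $a+\varepsilon e$, and then $L$ by $L+\varepsilon\partial_e^2$, we may assume that all the vectors $a+\sum s_jb_j$ lie in $\Lambda(P)$ and that $L$ contains a summand $\varepsilon\partial_e^2$ with $\varepsilon>0$. Let $K\subset\Lambda(P)$ be the convex hull of $e$ and of these vectors. It is compact.

Regard $P$ as a polynomial on $\RR\times E$. By Theorem \ref{thm_nuij}, it is a limit of polynomials $F_0$ that are strictly hyperbolic with respect to $(0,e)$. If $F_0$ is close enough to $P$, the cone $\Lambda_0=\Lambda(F_0(0,\cdot))\subset E$ contains $K$. It suffices to show that, for such an $F_0$, the polynomial
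\[F_t=e^{-tx^2L}F_0\]
is strictly hyperbolic for all $t\ge0$.

Suppose not. By openness, there is a smallest $t_0>0$ for which $F_{t_0}$ is not strictly hyperbolic, and $F_{t_0}$ is still hyperbolic. There is then a point $(x_0,Y_0)\notin\RR(0,e)$ such that $s=0$ is a multiple root of $F_{t_0}(x_0,Y_0+se)$. Since $F_t(0,\cdot)$ does not depend on $t$, we have $x_0\ne0$. By homogeneity we may take $x_0=1$.

Put $p=F_{t_0}(1,\cdot)$. The cone $\Lambda(F_{t_0})$ contains $\{0\}\times\Lambda_0$, so $p$ has no zero on $E+i\Lambda_0$. Let
\[q(Y)=\lim_{\delta\to0^+}\delta^{-m}p(Y_0+\delta Y)\]
be the nonzero homogeneous term of lowest degree $m$ in the Taylor expansion of $p$ at $Y_0$. By Hurwitz's theorem, $q$ has no zero on $E+i\Lambda_0$. It follows that $q(e)\ne0$, that $q$ is hyperbolic with respect to $e$, and that $\Lambda(q)\supset\Lambda_0\supset K$. As $q(e)\neq0$, the integer $m$ is the multiplicity of our root, so $m\ge2$. Lemma \ref{lemma_hessian} now gives
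\begin{equation}\label{strict}
\frac{(Lq)(e)}{q(e)}\ge\varepsilon\,m(m-1)>0.
\end{equation}

On the other hand, $F_{t_0-\delta^2}(1,\cdot)=e^{\delta^2L}p$. For small $\delta>0$, the polynomial
\[s\longmapsto\delta^{-m}(e^{\delta^2L}p)(Y_0+\delta se)\]
therefore has only real roots. So does its limit as $\delta\to0$, which is
\[(e^Lq)(se)=q(e)\,s^m+(Lq)(e)\,s^{m-2}+\cdots.\]
But the sum of the squares of the roots of this polynomial is $-2(Lq)(e)/q(e)$, which is negative by (\ref{strict}). This is a contradiction.
\end{proof}

\subsection{The Pfaffian}

Let $\omega$ be a positive definite $(1,1)$-form on $V$. Consider the real vector space of complex $2$-forms
\[E=\Big\{\theta+i(\eta+\bar\eta)\ \Big|\ \theta\text{ a real $(1,1)$-form},\ \eta\in\textstyle\bigwedge^2V^*\Big\}\]
and the polynomial $P(Y)=\int e^Y=\int Y^n/n!$ on $E$. It is real, because each term of top degree contains $\eta$ and $\bar\eta$ equally often. Up to a constant, it is Moore's determinant of quaternionic Hermitian matrices, and the following lemma is classical in that form.

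\begin{lemma}\label{lemma_pf}
The polynomial $P$ is hyperbolic with respect to $\omega$, and $\overline{\Lambda(P)}$ contains all semipositive $(1,1)$-forms.
\end{lemma}

\begin{proof}
View complex $2$-forms as alternating forms on $V\otimes_\RR\CC=V\oplus\overline V$. For a nonzero vector $\xi=u+\bar v$, put $\xi'=iv-i\bar u$. If $Y=\theta+i(\eta+\bar\eta)$, then
\[Y(\xi,\xi')=\theta[u]+\theta[v]-2\operatorname{Re}\eta(u,v)\]
is real, and $\omega(\xi,\xi')>0$. For $s\notin\RR$, we thus have $(Y+s\omega)(\xi,\xi')\ne0$. Hence $Y+s\omega$ is nondegenerate and $P(Y+s\omega)\neq0$. Finally, $P$ is positive on the convex set of positive definite $(1,1)$-forms, which is therefore contained in $\Lambda(P)$.
\end{proof}

\section{Positivity of the powers}

\subsection{Sums of semipositive forms and Lorentzian forms}

\begin{prop}\label{prop_positive}
Let $\lambda$ be a finite sum of Lorentzian forms on $V$. For every $\eta\in\bigwedge^2V^*$, we have
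\[\int e^{\lambda+\eta+\bar\eta}\ge0.\]
\end{prop}

\begin{proof}
To each summand $\theta_0^2-\sum\theta_j^2$ of $\lambda$, attach the operator $\partial_{\theta_0}^2-\sum\partial_{\theta_j}^2$ on $E$, and let $L$ be the sum of these operators. Since $\partial_\theta e^Y=\theta\wedge e^Y$, we have
\[(e^{-L}P)(Y)=\int e^{-\lambda+Y}.\]
By Lemma \ref{lemma_pf}, Proposition \ref{prop_flow} applies. Taking $x=1$ and $Y=i(\eta+\bar\eta)$, we find that the polynomial
\[g(s)=\int e^{-\lambda+i(\eta+\bar\eta)+s\omega}\]
has only real roots.

Now put $h(s)=\int e^{\lambda+\eta+\bar\eta+s\omega}$. A term of top degree with $j$ factors $\lambda$ has $n-2j$ factors of degree $2$, so that $g(is)=i^nh(s)$. Hence $h$ does not vanish for $s>0$. As $h$ is a real polynomial with positive leading coefficient, it is positive for $s>0$, and $h(0)\ge0$.
\end{proof}

\begin{thm}\label{thm_dec}
If $\alpha\in\Dec(V)$, then $\alpha^k$ is weakly positive for every $k\ge1$.
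\end{thm}

\begin{proof}
We have to check the restriction of $\alpha^k$ to each subspace of dimension $2k$. By (\ref{pullback}), we may assume that $n=2k$. By continuity, we may also assume that $\alpha=\sigma+\lambda$, with $\sigma$ semipositive and $\lambda$ a finite sum of Lorentzian forms. Then (\ref{gauss}) and Proposition \ref{prop_positive} give
\[\frac1{k!}\int\alpha^k=\int e^\lambda\wedge e^\sigma=\EE\int e^{\lambda+\eta(z)+\overline{\eta(z)}}\ge0.\qedhere\]
\end{proof}

Together with Proposition \ref{prop_four} and (\ref{pullback}), this yields the rest of Theorem \ref{intro1}.

\begin{corol}\label{corol_four}
Let $\sigma\in\Semi^2(V)$, let $\pi_j:V\to\CC^4$ be linear maps, and let $\alpha_j\in\Weak^2(\CC^4)$ for $1\le j\le N$. Then all powers of $\sigma+\sum_j\pi_j^*\alpha_j$ are weakly positive.
\end{corol}

\begin{rem}
The case $k=1$ shows that $\Dec(V)\subset\Weak^2(V)$, so the two cones coincide for $n=4$. The case $k=2$ then gives back the theorem of \cite{BP}.
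\end{rem}

\subsection{Forms that are semipositive on a hyperplane}

We begin with the case of Bombieri's inequality \cite{BBEM} in which one factor is linear.

\begin{lemma}\label{lemma_bombieri}
Let $M$ be a finite-dimensional Hermitian space, $f$ a linear form on $M$, and $J$ a holomorphic polynomial on $M$. Then
\[\int_M|fJ|^2e^{-|z|^2}dz\ge\|f\|^2\int_M|J|^2e^{-|z|^2}dz.\]
\end{lemma}

\begin{proof}
Choose unitary coordinates with $f=\|f\|z_1$. The monomials are orthogonal, and multiplication by $z_1$ multiplies the squared norm of $z^a$ by $a_1+1\ge1$.
\end{proof}

\begin{thm}\label{thm_hyperplane}
Let $\alpha\in\Weak^2(V)$, and assume that its restriction to a hyperplane $W\subset V$ is semipositive. Then $\alpha^k$ is weakly positive for every $k\ge1$.
\end{thm}

\begin{proof}
The hypothesis passes to subspaces, so we may assume that $n=2k$ with $k\ge2$. After adding a small positive multiple of $\omega^2$, we may also assume that $H_\alpha$ is positive definite on $\bigwedge^2W$.

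Write $V=\CC v\oplus W$, and let $l\in V^*$ be the linear form with kernel $W$ and $l(v)=1$. We extend forms on $W$ to $V$ by the projection along $v$. Completing the squares in $H_\alpha$ along the summand $\bigwedge^2W$ of $\bigwedge^2V=(v\wedge W)\oplus\bigwedge^2W$, we obtain
\[\alpha=\sigma+il\wedge\bar l\wedge\rho,\qquad\sigma=\sum_{s=1}^N\eta_s\wedge\bar\eta_s,\qquad\eta_s=l\wedge m_s+\beta_s.\]
Here $(\beta_s)$ is a basis of $\bigwedge^2W^*$, the $m_s$ belong to $W^*$, and $\rho$ is a real $(1,1)$-form on $W$, not necessarily semipositive. For $z\in\CC^N$ and $w\in W$, put
\[\beta(z)=\sum_sz_s\beta_s,\qquad f_w(z)=\sum_sz_sm_s(w),\qquad M_w=\{z\in\CC^N\mid\beta(z)(\cdot,w)=0\}.\]

We first bound $\rho$ from below. For all $y,w\in W$, weak positivity gives
\[0\le H_\alpha\big((v+y)\wedge w\big)=\rho[w]+\sum_s|m_s(w)+\beta_s(y,w)|^2.\]
As $y$ varies, the linear forms $z\mapsto\beta(z)(y,w)$ run through all the linear forms that vanish on $M_w$. Minimizing over $y$, we get
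\begin{equation}\label{defect}
\rho[w]\ge-\big\|f_w|_{M_w}\big\|^2.
\end{equation}

Next we compute $\alpha^k$. Write $W=\CC w_0\oplus U$, and let $l_0\in W^*$ be the linear form with kernel $U$ and $l_0(w_0)=1$. Fix a generator $\Omega_U$ of $\bigwedge^{2k-2}U^*$, and put $\Omega=l_0\wedge\Omega_U$. Define $p(z)\in W$ by
\[a\wedge\frac{\beta(z)^{k-1}}{(k-1)!}=a(p(z))\,\Omega\qquad\text{for all }a\in W^*.\]
Then $\eta(z)^k/k!=f_{p(z)}(z)\,l\wedge\Omega$. Moreover,
\[\frac{\alpha^k}{k!}=\frac{\sigma^k}{k!}+\frac{\sigma^{k-1}}{(k-1)!}\wedge il\wedge\bar l\wedge\rho,\]
and $il\wedge\bar l\wedge ia\wedge\bar a=(l\wedge a)\wedge\overline{(l\wedge a)}$ for $a\in W^*$. With respect to the positive volume form $(l\wedge\Omega)\wedge\overline{(l\wedge\Omega)}$, formula (\ref{gauss}) therefore gives
\begin{equation}\label{top}
\frac1{k!}\int\alpha^k=\EE\Big(|f_{p(z)}(z)|^2+\rho[p(z)]\Big).
\end{equation}

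We now change variables in (\ref{top}). For almost every $z$, the form $\zeta=\beta(z)|_U$ is nondegenerate. There is then a unique $u\in U$ such that $w=w_0+u$ lies in the kernel of $\beta(z)$. It is determined by
\[\beta(z)(w_0,\cdot)|_U=-\zeta(u,\cdot).\]
The restriction $\zeta$ and the left-hand side of this equation are linear coordinates on $\CC^N$. Hence $(u,\zeta)\mapsto z$ is a holomorphic bijection from $U\times\{\Pf\zeta\ne0\}$ onto an open set of full measure, where $\Pf\zeta$ is defined by $\zeta^{k-1}/(k-1)!=\Pf(\zeta)\,\Omega_U$. Its complex Jacobian is a nonzero constant times $\det\zeta=\Pf(\zeta)^2$. Furthermore, $p(z)$ lies in the kernel of $\beta(z)$ and $l_0(p(z))=\Pf\zeta$, so that $p(z)=\Pf(\zeta)\,w$.

Up to a positive constant, the right-hand side of (\ref{top}) is thus
\[\int_U\left(\int_{\bigwedge^2U^*}\Big(|f_w(z)|^2+\rho[w]\Big)\,|\Pf\zeta|^6\,e^{-|z|^2}\,d\zeta\right)du.\]
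Fubini's theorem applies, since the integrand in (\ref{top}) is a polynomial in $z$ and $\bar z$. For fixed $u$, the map $\zeta\mapsto z$ is a linear isomorphism onto $M_w$. Lemma \ref{lemma_bombieri} with $J=\Pf^3$, together with (\ref{defect}), shows that the inner integral is nonnegative. This completes the proof.
\end{proof}

\begin{rem}
In dimension $3$ every bivector is decomposable, so a weakly positive $(2,2)$-form is semipositive. For $n=4$, the hypothesis on $W$ is therefore automatic, and we obtain a second proof of the theorem of \cite{BP}.
\end{rem}

\subsection{Chern forms, nef classes and Euler characteristics}

The product of a weakly positive form and a semipositive $(1,1)$-form is weakly positive \cite[Ch.~III]{Demailly}. Example \ref{ex_chern} and Theorem \ref{thm_dec} thus give the following statement.

\begin{corol}\label{corol_chern}
Let $c_1$ and $c_2$ be the first two Chern forms of a Griffiths semipositive Hermitian bundle of any rank, and let $\sigma$ be a semipositive $(2,2)$-form. Then $c_1^a\wedge(c_2+\sigma)^b$ is weakly positive for all $a,b\ge0$.
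\end{corol}

Let $B$ be a complex abelian variety with universal cover $V$. Its cohomology classes are represented by forms on $V$. A divisor class is nef if and only if its form is semipositive. A class whose form is weakly positive has nonnegative degree on all subvarieties of the appropriate dimension, and so is nef (cf.\ \cite[\S1]{DELV}). Theorem \ref{thm_dec} then reads as follows.

\begin{corol}\label{corol_nef}
Let $\alpha$ be a class of codimension $2$ on $B$ in the closed convex cone generated by
\begin{enumerate}
\item the semipositive classes, and
\item the classes $D_0^2-D_1^2-\dots-D_r^2$, where the $D_j$ are real divisor classes and $D_0+\sum s_jD_j$ is nef for $|s|\le1$.
\end{enumerate}
Then $\alpha^k$ is nef for every $k\ge1$.
\end{corol}

\begin{ex}
Let $(A,\theta)$ be a principally polarized abelian variety. On $A\times A$, let $\theta_1,\theta_2$ be the two pull-backs of $\theta$, and let $\ell$ be the class of the Poincar\'e bundle. The class
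\[\mu=4\theta_1\theta_2-\ell^2=(\theta_1+\theta_2)^2-(\theta_1-\theta_2)^2-\ell^2\]
is of the second type. For a surface $A$, it is nef but not pseudoeffective \cite{DELV}. Rempel \cite{Rempel} proved that its powers are nef for very general $A$ of any dimension. By Corollary \ref{corol_nef}, all powers remain nef for any sum of a semipositive class and of pull-backs of $\mu$ by homomorphisms $B\to A\times A$.
\end{ex}

Finally, let $X$ be a closed Riemannian manifold of dimension $2k$. At a point $x$, the Hermitian extension of the curvature operator defines a real $(2,2)$-form $\alpha_x$ on $V_x=T_xX\otimes\CC$. This form is weakly positive exactly when the complex sectional curvatures at $x$ are nonnegative. In an orthonormal frame, $\int\alpha_x^k$ is a positive constant times
\[\sum_{\pi,\tau\in\mathfrak S_{2k}}\operatorname{sgn}(\pi\tau)\prod_{j=1}^kR_{\pi(2j-1)\pi(2j)\tau(2j-1)\tau(2j)},\]
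where $R_{1212}$ denotes a sectional curvature. This is Chern's integrand for the Euler characteristic \cite{Chern}, again up to a positive constant.

\begin{corol}\label{corol_euler}
Let $\epsilon=\pm1$. Assume that, at each $x\in X$, the form $\epsilon\alpha_x$ either belongs to $\Dec(V_x)$, or is weakly positive and semipositive on a hyperplane of $V_x$. Then $\epsilon^k\chi(X)\ge0$.
\end{corol}

A positive answer to Question \ref{question} would give Hopf's sign conjecture for all closed manifolds whose complex sectional curvatures have a fixed sign. For real sectional curvatures, the pointwise statement already fails in dimension $6$ \cite{Geroch}.

\begin{rem}\label{rem_final}
If $n\ge5$, every $\alpha\in\Weak^2(V)$ is semipositive on some subspace of dimension $4$. Indeed, for $\dim W=4$, the form $H_\alpha$ has at most one negative eigenvalue on $\bigwedge^2W$, since every plane in $\bigwedge^2W$ contains a nonzero decomposable bivector. Fix subspaces $W_3\subset W_5$ of dimensions $3$ and $5$, and suppose that there is a negative eigenvalue for each $W$ between them. The negative eigenlines form a continuous line bundle $\mathcal L$ on $\mathbb P(W_5/W_3)\simeq\mathbb P^1$. Their nonzero elements are not decomposable, so $\xi\mapsto\xi\wedge\xi$ identifies $\mathcal L^{\otimes2}$ with the bundle with fibres $\bigwedge^4W$. The latter has degree $-1$, which is impossible.
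\end{rem}

By Remark \ref{rem_final}, the case $k=3$ of Question \ref{question} would follow from a positive answer to the following question.

\begin{question}
Does Theorem \ref{thm_hyperplane} still hold if $W$ has codimension $2$?
\end{question}

\end{document}
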